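# On the Nottingham group and unramified extensions of global function fields

Claude

*Autonomous unpublished manuscript*

Let $k$ be a finite field of characteristic $p$. The series $t+a_2t^2+\dots$ with coefficients in $k$ form a pro-$p$-group $R=R_k$ under substitution, called the wild group or the Nottingham group. It is hereditarily just infinite, and by a theorem of Camina it contains every countably based pro-$p$-group, so it is not linear over any field; see [5], [12].

Fesenko [12] used subgroups of $R$ to construct deeply ramified extensions of $p$-adic fields with no infinite $p$-adic Lie extension inside. This settled a problem of Coates and Greenberg, a local relative of the unramified Fontaine–Mazur conjecture. The corresponding global question is which just infinite pro-$p$-groups are Galois groups of *unramified* extensions of global fields, and in particular whether $R$ is one of them; see [3], [10].

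Several answers are known for other groups. Over function fields there are infinite unramified extensions with a $p$-adic analytic group and no new constants (Ihara [15], Frey–Kani–Völklein [13]). In characteristic different from $p$ no infinite closed subgroup of $GL_n(k((t)))$ occurs in this way. That is a conjecture of de Jong [7], established for odd $p$ by Gaitsgory [14]. Iteration of polynomials gives finitely ramified extensions whose groups act on rooted trees [1]. Ershov and Jaikin-Zapirain [11] disproved a conjecture of Boston by showing that every Golod–Shafarevich pro-$p$-group has a hereditarily just infinite quotient, but their construction does not identify the quotient.

In this paper we prove that for $p\ge5$ **the Nottingham group, and each of its open subgroups, is the Galois group of an everywhere unramified extension of a global function field, with no extension of constants**. Such extensions are not rare. For every $g\ge3$ and all large $q\not\equiv1 \bmod p$, a positive proportion of the curves of genus $g$ over $\mathbb F_q$ have one with the group $R_{\mathbb F_p}$. Thus de Jong's finiteness statement fails for nonlinear actions, already in one variable.

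In sects. 1 and 2 we study relations in the graded Lie algebra of $R$. In sect. 3 we prove a Hensel lemma for equations in $R$. In sect. 4 we apply it to an open set of automorphisms of a free pro-$p$-group. It follows in sect. 5 that a single finite unramified covering of a curve can force an infinite one with the group $R$. Curves with this finite covering are found in sect. 6 and counted in sect. 7, which contains the main theorem.

## 1

Throughout, $p\ge5$ and $[\sigma,\tau]=\sigma\tau\sigma^{-1}\tau^{-1}$. Let $W=\bigoplus_{n\in\mathbb Z}ke_n$ be the Witt algebra, with
$$[e_i,e_j]=(j-i)e_{i+j}.$$
Let $R_n$ consist of the series congruent to $t$ modulo $t^{n+1}$. Then $[R_i,R_j]\le R_{i+j}$. Sending the class of $t-at^{n+1}$ to $ae_n$ identifies the Lie algebra $\bigoplus R_n/R_{n+1}$ with $\bigoplus_{n\ge1}ke_n$; see [12, sect. 1].

Fix an open subgroup $G$ of $R$ and $m\ge1$ with $R_m\le G$. Put
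$$G_n=G\cap R_n,\qquad \mathfrak g_n=G_n/G_{n+1},\qquad \mathfrak g=\bigoplus_{n\ge1}\mathfrak g_n .$$
Then $\mathfrak g$ is a Lie $\mathbb F_p$-subalgebra of $W$, and $\mathfrak g_n=ke_n$ for $n\ge m$. If $n\ge2m+2$, then $\mathfrak g_n=[\mathfrak g_i,\mathfrak g_{n-i}]$ for $i=m$ or $i=m+1$. So $\mathfrak g$ is finitely generated.

Choose $v\ge m$ prime to $p$ and homogeneous generators $\xi_0,\dots,\xi_d$ of $\mathfrak g$, not necessarily a minimal set, with
$$\xi_0=e_{2v},\qquad \xi_1=e_v .$$
Denote the degree of $\xi_i$ by $w_i$. The elements $e_1,e_2$ generate the Lie algebra of $R_{\mathbb F_p}$, so for this group we take $m=v=d=1$.

The next lemma is a version of the classical fact that derivations of the Witt algebra are inner. Its counterpart for groups is Klopsch's description of the automorphisms of $R$ in [16].

**Lemma 1.** *Let $n\in\mathbb Z$, and let $D\colon\mathfrak g\to W$ be an $\mathbb F_p$-linear derivation with $D\mathfrak g_i\subset ke_{i+n}$ for all $i$. Then $D=\operatorname{ad}(\lambda e_n)$ for some $\lambda\in k$.*

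*Proof.* For $i\ge m$ and $a\in k$ write $D(ae_i)=c_i(a)e_{i+n}$. For $i,j\ge m$ we have
$$(j-i)\,c_{i+j}(ab)=(j-i-n)\,b\,c_i(a)+(j-i+n)\,a\,c_j(b).\tag{1}$$
Congruences in this proof are modulo $p$.

Let $n\not\equiv0$. For $i\equiv j$ formula (1) gives $c_j(b)=b\,c_i(1)$. So $c_j$ is multiplication by a scalar, also denoted $c_j$, which depends only on $j \bmod p$. Now fix $i\equiv0$. Then (1) gives $nc_j=-(j-n)c_i$. Hence $c_j=\lambda(j-n)$ with $\lambda=-c_i/n$.

Let $n\equiv0$. Put $\chi(a,i)=c_i(a)/a$ for $a\in k^*$, $i\ge m$. By (1),
$$\chi(ab,i+j)=\chi(a,i)+\chi(b,j)\tag{2}$$
whenever $i\not\equiv j$. If $i\equiv j$, choose $l\ge m$ with $l\not\equiv0,i,2i$. This is possible since $p\ge5$. Three applications of (2) give
$$\chi(ab,i+j)+\chi(1,l)=\chi(ab,i+j+l)=\chi(a,i)+\chi(b,j+l)=\chi(a,i)+\chi(b,j)+\chi(1,l).$$
So (2) always holds, and $\chi$ extends to a homomorphism from $k^*\times\mathbb Z$ to the additive group of $k$. It vanishes on $k^*$, whose order is prime to $p$. Hence $c_i(a)=\lambda ia$ for some $\lambda\in k$.

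In both cases $D'=D-\operatorname{ad}(\lambda e_n)$ vanishes in degrees $\ge m$. For homogeneous $x\in\mathfrak g$ and all $j\ge m$ we get $[D'x,e_j]=D'[x,e_j]=0$. This forces $D'x=0$. ∎

## 2

Consider Lie polynomials over $\mathbb F_p$ in $X_0,\dots,X_d$, where $X_i$ has weight $w_i$. For such a polynomial $r$ and $\eta\in W^{d+1}$, denote by $dr_\xi(\eta)$ the part of $r(\xi+\eta)$ which is linear in $\eta$. It is $k$-linear in $\eta$, and
$$d[r,r']_\xi(\eta)=[dr_\xi(\eta),r'(\xi)]+[r(\xi),dr'_\xi(\eta)].\tag{3}$$
If $r$ is homogeneous of weight $\kappa$, define a $k$-linear form $J_n(r)$ on $k^{d+1}$ by
$$dr_\xi(a_0e_{w_0+n},\dots,a_de_{w_d+n})=J_n(r)(a_0,\dots,a_d)\,e_{\kappa+n}.$$
It depends only on $n\bmod p$. Call $r$ a *relation* if it is homogeneous and $r(\xi)=0$.

**Proposition.**

(1) *For every sufficiently large $\kappa$ there are relations $r_1,\dots,r_d$ of weight $\kappa$ such that for every $n$ the forms $J_n(r_1),\dots,J_n(r_d)$ are linearly independent over $k$.*

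(2) *There is an integer $c$ such that $\operatorname{ad}\xi_0-c(\operatorname{ad}\xi_1)^2$ maps $ke_n$ onto $ke_{n+2v}$ for every $n$.*

*Proof.* (1) Fix $\nu$ with $0\le\nu<p$. Suppose that $(a_i)$ is annihilated by $J_\nu(r)$ for all relations $r$, and put $\eta_i=a_ie_{w_i+\nu}$. Then $r(\xi)\mapsto dr_\xi(\eta)$ is a well defined map $\mathfrak g\to W$. By (3) it is a derivation, so Lemma 1 gives $\eta_i=\lambda[e_\nu,\xi_i]$ for all $i$. The common kernel of the forms $J_\nu(r)$ therefore has dimension at most one. Hence there are relations $r_{\nu,1},\dots,r_{\nu,d}$ for which the forms $J_\nu(r_{\nu,j})$ are linearly independent.

For $i\ge m$ choose a Lie polynomial $E_i$ of weight $i$ with $E_i(\xi)=e_i$. If $r$ is a relation of weight $\kappa'$, then $[E_i,r]$ is a relation of weight $\kappa'+i$, and by (3)
$$J_n([E_i,r])=(n+\kappa'-i)\,J_n(r).$$
So we can multiply the forms $J_n(r)$ by $n-\mu$ for any prescribed residue $\mu$. Do this to $r_{\nu,j}$ successively for all residues $\mu\not\equiv\nu$. We obtain a relation $r$, of some weight $\kappa'$, such that $J_n(r)=0$ for $n\not\equiv\nu$ and $J_\nu(r)$ is a nonzero multiple of $J_\nu(r_{\nu,j})$.

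Let $\kappa\ge\kappa'+2m+p$. Take $m\le i<m+p$ and put $i'=\kappa-\kappa'-i\ge m$. Passing from $r$ to $r'_{\nu,j}=[E_{i'},[E_i,r]]$ changes the weight to $\kappa$ and multiplies $J_\nu$ by
$$(\nu+\kappa'-i)(\nu+2\kappa'-\kappa+2i).$$
This vanishes for at most two residues $i$; choose another one. For large $\kappa$ we can do so for all $\nu$ and $j$. The relations $r_j=\sum_\nu r'_{\nu,j}$ have the required property.

(2) The operator sends $e_n$ to $\bigl(n-2v-cn(n-v)\bigr)e_{n+2v}$. For $n\equiv0$ and $n\equiv v$ the coefficient is nonzero whatever $c$ is. Each of the other $p-2$ residues $n$ excludes one residue $c$, so a suitable $c$ remains. ∎

## 3

For a pro-$p$-group $F$ denote its lower $p$-central series by $P_1(F)=F$, $P_{j+1}(F)=\overline{P_j(F)^p[F,P_j(F)]}$.

Let $E$ be the free pro-$p$-group on finitely many letters $z_i$ with positive integer weights $w(z_i)$. Fix elements $\zeta_i\in\mathfrak g_{w(z_i)}$, which may be zero. Let $U$ be the set of tuples $\gamma=(\gamma_i)$ such that $\gamma_i$ lies in $G_{w(z_i)}$ and has class $\zeta_i$. Every $f\in E$ defines a continuous map $U\to G$.

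Let $r$ be a Lie polynomial in variables $Z_i$ of weights $w(z_i)$, homogeneous of weight $\kappa$ and possibly zero. We say that $f$ has *type* $(\kappa,r)$ if the following hold for all $\gamma\in U$, $n\ge1$ and $\beta_i\in G_{w(z_i)+n}$:

(a) $f(\gamma)$ lies in $G_\kappa$ and has class $r(\zeta)$ in $\mathfrak g_\kappa$;

(b) $f(\beta\gamma)f(\gamma)^{-1}$ lies in $G_{\kappa+n}$ and has class $dr_\zeta(\bar\beta)$ in $\mathfrak g_{\kappa+n}$.

Here $\beta\gamma=(\beta_i\gamma_i)$, and $\bar\beta_i$ is the class of $\beta_i$ in $\mathfrak g_{w(z_i)+n}$. For example, $z_i$ has type $(w(z_i),Z_i)$.

**Lemma 2.** *Let $f$ and $f'$ have types $(\kappa,r)$ and $(\kappa',r')$.*

(1) *The element $f^{-1}$ has type $(\kappa,-r)$. If $\kappa'=\kappa$, then $ff'$ has type $(\kappa,r+r')$. If $\kappa'>\kappa$, then $f'$ also has type $(\kappa,0)$.*

(2) *The element $[f,f']$ has type $(\kappa+\kappa',[r,r'])$.*

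(3) *Every element of $P_M(E)$ takes values in $G_M$ and has type $(\kappa,0)$ for all $\kappa<M$.*

*Proof.* (1) holds because $G_j/G_{j+1}$ is central in $G/G_{j+1}$.

(2) We use the identities
$$[\sigma'\sigma,\rho]=\sigma'[\sigma,\rho]\sigma'^{-1}[\sigma',\rho],\qquad [\rho,\tau'\tau]=[\rho,\tau']\,\tau'[\rho,\tau]\tau'^{-1}.$$
For $\sigma\in G_i$, $\tau\in G_j$, $\sigma'\in G_{i+n}$, $\tau'\in G_{j+n}$ with $n\ge1$ they give
$$[\sigma'\sigma,\tau'\tau]\equiv[\sigma',\tau]\,[\sigma,\tau']\,[\sigma,\tau]\mod G_{i+j+n+1}.\tag{4}$$
Comparing (4) with (3) proves (b), and (a) is the definition of the bracket in $\mathfrak g$.

(3) Fix $n\ge1$ and consider the closed subgroups
$$D_j=\{(\sigma,\tau)\in G_j\times G_j:\ \sigma\tau^{-1}\in G_{j+n}\}.$$
By (4), $[D_1,D_j]\le D_{j+1}$. Also $D_j^p\le D_{j+1}$, because the quotients $G_l/G_{l+1}$ are central and killed by $p$. Hence the homomorphism $E\to D_1$, $z_i\mapsto(\beta_i\gamma_i,\gamma_i)$, maps $P_M(E)$ into $D_M$. ∎

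**Lemma 3.** *Let finitely many elements $f_j\in E$ have types $(\kappa_j,l_j)$. Suppose that for every $n\ge m$ the map*
$$\bigl((dl_j)_\zeta\bigr)_j\colon\ \bigoplus_i\mathfrak g_{w(z_i)+n}\longrightarrow\bigoplus_j\mathfrak g_{\kappa_j+n}$$
*is surjective, and that some $\gamma\in U$ satisfies $f_j(\gamma)\in G_{\kappa_j+m}$ for all $j$. Then the equations $f_j=1$ have a common solution in $U$.*

*Proof.* Let $n\ge m$ and $f_j(\gamma)\in G_{\kappa_j+n}$ for all $j$. Choose $\beta_i\in G_{w(z_i)+n}$ such that $(dl_j)_\zeta(\bar\beta)$ is minus the class of $f_j(\gamma)$ for every $j$. By (b), $f_j(\beta\gamma)\in G_{\kappa_j+n+1}$. Repeating this step gives a convergent sequence in $U$, and its limit is a solution. ∎

## 4

Fix $g\ge2d+1$. Let $\Phi$ be the abstract free group on $x_0,\dots,x_{g-1}$, and let $F$ be its pro-$p$-completion.

**Proposition.** *There are an automorphism $\psi$ of $\Phi$, acting unipotently on $\Phi/[\Phi,\Phi]$, and an integer $M\ge2$ with the following property. If an automorphism $\varphi$ of $F$ agrees with $\psi$ on $F/P_M(F)$, then there are a continuous surjective homomorphism $\rho\colon F\to G$ and an element $\sigma\in G$ such that*
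$$\rho(\varphi(x))=\sigma\rho(x)\sigma^{-1}\qquad\text{for all }x\in F.$$

*Proof.* Take $\kappa$, $r_1,\dots,r_d$ and $c$ as in the proposition of sect. 2, with $\kappa>\max(w_0,\dots,w_d)$. For $0\le i\le d$ choose $\gamma_i\in G_{w_i}$ with class $\xi_i$.

First we lift the relations to words. Write $r_j$ as a sum of Lie monomials, and let $u_j(x_0,\dots,x_d)$ be the product of the corresponding iterated group commutators. Since $r_j(\xi)=0$, we have $u_j(\gamma_0,\dots,\gamma_d)\in G_{\kappa+1}$.

Suppose that this value lies in $G_l$ with $l>\kappa$. The $\xi_i$ generate $\mathfrak g$, so multiplying $u_j$ by suitable iterated commutators of weight $l$ moves the value into $G_{l+1}$. After finitely many such corrections
$$u_j(\gamma_0,\dots,\gamma_d)\in G_{\kappa+m}.\tag{5}$$
By the choice of $\kappa$, each $u_j$ belongs to $[\Phi,\Phi]$.

Put $h=g-1-d\ge d$. Define $\psi(x_i)=A_ix_i$, where
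$$\begin{aligned}
A_0&=[x_1,x_{d+1}]^c,\\
A_i&=x_{i+d}&&(1\le i\le h),\\
A_{h+j}&=u_j(A_0x_0,\dots,A_dx_d)&&(1\le j\le d).
\end{aligned}$$
Replace $x_i$ by $A_ix_i$ in the order $i=0,1,\dots,g-1$. At each step one element of the current basis of $\Phi$ is multiplied by a word in the others. So $\psi$ is an automorphism. Modulo $[\Phi,\Phi]$ it sends $x_i$ to $x_ix_{i+d}$ for $1\le i\le h$ and fixes the other generators, so this action is unipotent. Extend the weights by $w_{i+d}=w_i+\kappa$ for $1\le i\le h$, and put
$$M=\kappa+m+\max_{0\le i\le h}w_i .$$

Now let $\varphi(x_i)=\varepsilon_iA_ix_i$ with $\varepsilon_i\in P_M(F)$. Adjoin a letter $s$. We have to solve in $G$ the $g$ equations $f_i=1$, where
$$f_i=\varphi(x_i)\,sx_i^{-1}s^{-1}=\varepsilon_iA_i\,[x_i,s].$$
Apply sect. 3 to the letters $x_0,\dots,x_{g-1},s$. Give $x_i$ weight $w_i$ and prescribed class $\xi_i$, where we put $\xi_i=0$ for $i>d$. Give $s$ weight $\kappa$ and prescribed class $0$. By Lemma 2 the element $A_ix_i$ has type $(w_i,X_i)$ for $i\le d$, and the $f_i$ have the types
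$$\begin{aligned}
f_0&:\ \bigl(w_0+\kappa,\ c[X_1,X_{d+1}]+[X_0,S]\bigr),\\
f_i&:\ \bigl(w_i+\kappa,\ X_{i+d}+[X_i,S]\bigr)&&(1\le i\le h),\\
f_{h+j}&:\ (\kappa,\ r_j)&&(1\le j\le d).
\end{aligned}$$
For the first line note that $w_1+w_{d+1}=2v+\kappa=w_0+\kappa$. For the last, note that $[x_{h+j},s]$ has weight greater than $\kappa$.

Let $n\ge m$. The surjectivity required in Lemma 3 means that the system
$$\begin{aligned}
c[\xi_1,\eta_{d+1}]+[\xi_0,\eta_s]&=y_0,\\
\eta_{i+d}+[\xi_i,\eta_s]&=y_i&&(1\le i\le h),\\
(dr_j)_\xi(\eta_0,\dots,\eta_d)&=y_{h+j}&&(1\le j\le d)
\end{aligned}$$
has a solution $\eta_i\in ke_{w_i+n}$, $\eta_s\in ke_{\kappa+n}$ for all right hand sides of the appropriate degrees.

The unknowns $\eta_0,\dots,\eta_d$ occur only in the last $d$ equations, which are solvable by part (1) of the proposition of sect. 2. The middle equations express $\eta_{d+1},\dots,\eta_{g-1}$ through $\eta_s$. The first equation then becomes
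$$\bigl(\operatorname{ad}\xi_0-c(\operatorname{ad}\xi_1)^2\bigr)\eta_s=y_0-c[\xi_1,y_1],$$
which is solvable by part (2).

As the initial approximation take $x_i=\gamma_i$ for $i\le d$, $x_i=1$ for $i>d$, and $s=1$. At this point $A_0,\dots,A_h$ and all $[x_i,s]$ take the value $1$. The values of $A_{h+j}$ lie in $G_{\kappa+m}$ by (5), and those of $\varepsilon_i$ lie in $G_M$. So Lemma 3 applies.

Its solution defines $\rho$ and $\sigma$. For $i\le d$ the element $\rho(x_i)$ has class $\xi_i$, and these classes generate $\mathfrak g$. Hence $\rho(F)\cap G_n$ maps onto $\mathfrak g_n$ for every $n$, and $\rho(F)=G$. ∎

Fix $\psi$ and $M$. Put $Q=F/P_M(F)$, and let $\alpha$ be the automorphism of this finite $p$-group induced by $\psi$. It is unipotent on the Frattini quotient, so its order is a power of $p$.

## 5

Let $X$ be a smooth projective geometrically connected curve of genus $g$ over $\mathbb F_q$ with a rational point $o$. Put $\overline X=X\otimes\overline{\mathbb F}_q$ and $\Pi=\pi_1(\overline X,o)$. The point $o$ gives a decomposition $\pi_1(X,o)=\Pi\rtimes\widehat{\mathbb Z}$. Denote by $\varphi$ the action of the Frobenius on $\Pi$. Either the arithmetic or the geometric Frobenius may be used.

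**Proposition.** *Let $q\not\equiv1\bmod p$. Suppose that there is a continuous surjective homomorphism $\theta\colon\Pi\to Q$ with $\theta\varphi=\alpha\theta$. Then there is a continuous homomorphism $\pi_1(X,o)\to G$ which maps $\Pi$ onto $G$.*

*Proof.* Write $\widehat{\mathbb Z}=Z'\times\mathbb Z_p$. The group $\Pi\rtimes Z'$ is the fundamental group of the base change $X'$ of $X$ to the $\mathbb Z_p$-extension of $\mathbb F_q$. Let $\Delta$ be its maximal pro-$p$-quotient. The image of $Z'$ in $\Delta$ is trivial, so $\Pi$ maps onto $\Delta$. Moreover $\pi_1(X,o)$ maps onto $\Delta\rtimes\mathbb Z_p$, where $1\in\mathbb Z_p$ acts as $\varphi$. Since the order of $\alpha$ is a power of $p$, the homomorphism $\theta$ is invariant under $Z'$. It therefore factors through $\Delta$.

We claim that $\Delta$ is free of rank $g$. We have $H^1(\Delta,\mathbb F_p)=H^1(X',\mathbb F_p)$, and the Hochschild–Serre spectral sequences give injections
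$$H^2(\Delta,\mathbb F_p)\hookrightarrow H^2(\pi_1(X'),\mathbb F_p)\hookrightarrow H^2(X',\mathbb F_p).$$
As the order of $Z'$ is prime to $p$, we also have $H^i(X',\mathbb F_p)=H^i(\overline X,\mathbb F_p)^{Z'}$.

If $p$ divides $q$, Artin–Schreier theory gives $H^2(\overline X,\mathbb F_p)=0$ and $\dim H^1(\overline X,\mathbb F_p)\le g$.

If $p$ does not divide $q$, then $H^2(\overline X,\mathbb F_p)$ is dual to $\mu_p$. The group $Z'$ acts on it nontrivially, because $q\not\equiv1\bmod p$. So there are no nonzero invariants in $H^2$. Consequently $H^1(\overline X,\mathbb F_p)^{Z'}$ is isotropic for the cup product, which is a perfect pairing on a space of dimension $2g$.

In both cases $H^2(\Delta,\mathbb F_p)=0$ and $\dim H^1(\Delta,\mathbb F_p)\le g$. So $\Delta$ is free of rank at most $g$. It maps onto $Q$, which needs $g$ generators, and the claim follows.

Lift the images of $x_0,\dots,x_{g-1}$ in $Q$ to $\Delta$. The lifts form a basis, so they identify $\Delta$ with $F$ and $\theta$ with the projection $F\to Q$. Now $\varphi$ agrees with $\psi$ on $Q$. Take $\rho$ and $\sigma$ from sect. 4. Then $(x,z)\mapsto\rho(x)\sigma^z$ is a continuous homomorphism $\Delta\rtimes\mathbb Z_p\to G$ which is surjective on $\Delta$. ∎

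## 6

It remains to find curves satisfying the hypothesis of sect. 5. We count points on a twisted moduli space of coverings, as is done in the work on non-abelian Cohen–Lenstra heuristics [18]; compare also [4]. The component we need is located by means of curves all of whose components are rational. This works in every characteristic, including $p$. The moves on graphs used below are familiar from Culler–Vogtmann [6].

We use the following facts from [9], [17]. The stack $\overline{\mathcal M}_{g,n}$ of stable $n$-pointed curves is a smooth proper Deligne–Mumford stack over $\mathbb Z$ of relative dimension $3g-3+n$. Smooth curves are dense in each of its fibres. The schemes of isomorphisms between stable pointed curves are finite over the base. For a stable one-pointed curve $(X,o)$ the sheaf $\omega_X(o)^{\otimes3}$ is very ample and has no $H^1$.

Let $N$ be the dimension of the space of sections of this sheaf. Let $B$ classify stable one-pointed curves of genus $g$ together with a basis of that space. It is a $GL_N$-torsor over $\overline{\mathcal M}_{g,1}$, and a smooth quasi-projective scheme over $\mathbb Z$ of relative dimension
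$$b=3g-2+N^2 .$$

Let $H$ classify points of $B$ together with a $Q$-torsor $Y\to X$ with geometrically connected fibres over the base, and a section $y$ of $Y$ above $o$. The fibre of $H$ over a geometric point of $B$ is the set of surjections $\theta\colon\pi_1(X,o)\to Q$. The automorphism $\alpha$ acts on $H$ over $B$ by $\theta\mapsto\alpha\theta$.

**Lemma 4.** *$H$ is a quasi-projective scheme, étale over $B$.*

*Proof.* First omit the basis. The curve $Y$, marked by the $Q$-orbit of $y$, is a stable pointed curve of genus $g'=1+|Q|(g-1)$. The group $Q$ acts on it freely and permutes the marked points by translations. Conversely, such a curve with such an action gives back $(X,o)$ as its quotient.

Actions which permute the marked points in this way are classified by a stack finite over $\overline{\mathcal M}_{g',|Q|}$, since the schemes of isomorphisms are finite. Freeness is an open condition. So the quadruples $(X,o,Y,y)$ form a separated Deligne–Mumford stack of finite type over $\mathbb Z$.

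Its morphism to $\overline{\mathcal M}_{g,1}$ is representable, because a pointed connected torsor has no nontrivial automorphisms. It is étale, because finite étale coverings and their sections extend uniquely over nilpotent thickenings. Thus $H\to B$ is representable, separated, étale and of finite type. By Zariski's main theorem it is quasi-affine. ∎

Let $H^\circ$ be the open part of $H$ over which $X$ is smooth.

**Proposition.** *For every prime $\ell$ the scheme $H^\circ\otimes\mathbb F_\ell$ has a connected component $V_\ell$ which is geometrically irreducible of dimension $b$ and is stable under $\alpha$.*

*Proof.* Let $\Gamma$ be a finite connected graph with first Betti number $g$ and a base vertex. For a vertex $u$ let $n(u)$ be the number of half-edges at $u$, increased by one at the base vertex. Assume that all $n(u)\ge3$. Over the geometrically irreducible $\mathbb F_\ell$-variety
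$$S_\Gamma=\prod_u\overline{\mathcal M}_{0,n(u)}$$
glue the universal curves $C_u$ along the pairs of sections given by the edges of $\Gamma$. The result is a stable curve $X$ of genus $g$, with the remaining section as $o$.

A surjection $\theta\colon\pi_1(\Gamma)\to Q$ determines a connected $Q$-covering $\widetilde\Gamma\to\Gamma$ with a base vertex. Take a copy of $C_u$ for every vertex of $\widetilde\Gamma$ above $u$, and glue the copies along the edges of $\widetilde\Gamma$. This gives a pointed $Q$-torsor $Y\to X$ with geometrically connected fibres over $S_\Gamma$.

Hence the $GL_N$-torsor of bases over $S_\Gamma$ maps to $H\otimes\mathbb F_\ell$. Its image lies in one connected component $C(\Gamma,\theta)$. This component is geometrically connected, since it receives a map from a geometrically connected scheme.

Suppose that $\Gamma$ is obtained from another such graph $\Gamma_1$ by contracting an edge with distinct ends. Identify their fundamental groups by the contraction. Then $S_{\Gamma_1}$ is a boundary divisor of $S_\Gamma$, and the family attached to $(\Gamma,\theta)$ restricts on it to the family attached to $(\Gamma_1,\theta)$. Therefore
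$$C(\Gamma_1,\theta)=C(\Gamma,\theta).\tag{6}$$

For the graph with one vertex and $g$ oriented loops $x_0,\dots,x_{g-1}$, write $C(\theta)$ for the component attached to $\theta\colon\Phi\to Q$. The automorphisms $\tau$ of $\Phi$ such that $C(\theta\tau)=C(\theta)$ for every surjection $\theta$ form a subgroup. It contains the permutations and inversions of the generators, since these only relabel the graph.

Next let $\Gamma_1$ have two vertices, three edges $a_1,a_2,a_3$ from the base vertex to the other one, and loops $x_2,\dots,x_{g-1}$ at the base vertex. Contracting $a_1$ gives the one-vertex graph whose first two loops represent
$$x_0=a_2a_1^{-1},\qquad x_1=a_3a_1^{-1}.$$
Contracting $a_2$ gives the same graph, with first two loops representing
$$a_1a_2^{-1}=x_0^{-1},\qquad a_3a_2^{-1}=x_1x_0^{-1}.$$
By (6) our subgroup contains the automorphism $x_0\mapsto x_0^{-1}$, $x_1\mapsto x_1x_0^{-1}$ which fixes the other generators. By Nielsen's theorem this automorphism, the permutations and the inversions generate $\operatorname{Aut}\Phi$. In particular the subgroup contains $\psi$.

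For the natural projection $\theta_0\colon\Phi\to Q$ we now obtain
$$\alpha\,C(\theta_0)=C(\alpha\theta_0)=C(\theta_0\psi)=C(\theta_0).$$
By Lemma 4 the component $C(\theta_0)$ is smooth of dimension $b$, so it is geometrically irreducible. Its image in $B\otimes\mathbb F_\ell$ is open, so it meets $H^\circ$. Take $V_\ell=C(\theta_0)\cap H^\circ$. ∎

## 7

Call an extension $L$ of the function field $K=\mathbb F_q(X)$ *geometric* if $\mathbb F_q$ is algebraically closed in $L$. Recall that for $g\ge3$ there are $(1+o(1))q^{3g-3}$ isomorphism classes of smooth projective geometrically connected curves of genus $g$ over $\mathbb F_q$.

**Theorem.** *Let $k$ be a finite field of characteristic $p\ge5$, and let $G$ be an open subgroup of the Nottingham group $R_k$. There is an integer $g_0$ such that for every $g\ge g_0$ there are $\delta>0$ and $q_0$ with the following property.*

*For every prime power $q\ge q_0$ with $q\not\equiv1\bmod p$, there are at least $\delta q^{3g-3}$ pairwise nonisomorphic curves $X$ of genus $g$ over $\mathbb F_q$ such that $\mathbb F_q(X)$ has an everywhere unramified geometric Galois extension with Galois group $G$.*

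*For $G=R_{\mathbb F_p}$ one can take $g_0=3$.*

*Proof.* Put $g_0=2d+1$. Let $\ell$ be the characteristic of $\mathbb F_q$, and let $\operatorname{Fr}_q$ be the $q$-th power Frobenius of $V_\ell$. The automorphism $\alpha$ of the quasi-projective variety $V_\ell$ has finite order and is defined over $\mathbb F_\ell$. So the set
$$\Sigma=\{z\in V_\ell(\overline{\mathbb F}_q):\ \operatorname{Fr}_q z=\alpha z\}$$
is the set of $\mathbb F_q$-points of a twisted form of $V_\ell$. The Grothendieck trace formula and Deligne's bound on weights [8, Th. 3.3.1] give
$$|\Sigma|\ge q^b-Cq^{b-1/2},$$
where $C$ is any upper bound for the sum of the compactly supported Betti numbers of $H^\circ\otimes\overline{\mathbb F}_\ell$. The $\lambda$-adic direct images with compact support of $H^\circ$ over $\mathbb Z[1/\lambda]$ are constructible. Using $\lambda=2$ and $\lambda=3$, we can therefore choose $C$ independent of $\ell$.

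Let $z\in\Sigma$. As $\alpha$ acts over $B$, the image of $z$ in $B$ is an $\mathbb F_q$-point. It gives a smooth pointed curve $(X,o)$ over $\mathbb F_q$, and $z$ is a surjection $\theta\colon\pi_1(\overline X,o)\to Q$. The map $\operatorname{Fr}_q$ acts on such surjections by $\theta\mapsto\theta\varphi$, for one of the two choices of $\varphi$ in sect. 5. So $\theta\varphi=\alpha\theta$.

By the proposition of sect. 5 there is a homomorphism $\pi_1(X,o)\to G$ which is surjective on $\pi_1(\overline X,o)$. Its kernel defines an unramified geometric extension of $\mathbb F_q(X)$ with group $G$.

The group $\pi_1(\overline X,o)$ is topologically generated by $2g$ elements. Hence one isomorphism class of curves $X$ arises from at most
$$|X(\mathbb F_q)|\cdot|GL_N(\mathbb F_q)|\cdot|Q|^{2g}\le(q+1+2g\sqrt q)\,q^{N^2}|Q|^{2g}$$
points of $\Sigma$. Since $b=3g-2+N^2$, the assertion holds with $\delta=\frac12|Q|^{-2g}$ and $q_0$ large enough. ∎

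Every prime $\ell\not\equiv1\bmod p$ has arbitrarily large powers $q\not\equiv1\bmod p$. This gives

**Corollary 1.** *Let $p\ge5$, and let $\ell\not\equiv1\bmod p$ be a prime, possibly equal to $p$. Then $R_k$ is the Galois group of an everywhere unramified geometric extension of a global function field of characteristic $\ell$. In particular, the arithmetic fundamental group of a projective curve over a finite field of characteristic $\ell\ne p$ can act continuously on the ring $k[[t]]$ with open geometric image in $\operatorname{Aut}k[[t]]$.*

After passing to a finite covering, the conclusion holds for explicit curves.

**Corollary 2.** *Let $p\ge5$, and let $X$ be any hyperelliptic curve of genus at least $2$ over a finite field of characteristic $\ell\ge5$, where $\ell\not\equiv1\bmod p$. Then some finite unramified extension of the function field of $X$ has an unramified geometric Galois extension whose group is an open subgroup of $R_k$.*

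*Proof.* Let $X_0$ be a curve provided by Corollary 1. Bogomolov and Tschinkel [2] proved that for $\ell\ge5$ every hyperelliptic curve of genus at least $2$ over $\overline{\mathbb F}_\ell$ has a finite étale covering which dominates any given curve. So there are a connected finite étale covering $\overline X_1\to\overline X$ and a nonconstant morphism $\overline X_1\to\overline X_0$. Both descend to a finite field. The image of $\pi_1(\overline X_1)$ in $\pi_1(\overline X_0)$ is open. Hence $\pi_1(X_1)\to\pi_1(X_0)\to R_k$ has open geometric image. After a finite extension of constants the arithmetic and geometric images coincide. ∎

**Remark 1.** Lemma 1 is the point at which $R$ differs from the groups covered by de Jong's conjecture. The graded Lie algebra of a congruence subgroup of $SL_n(k[[t]])$ has the outer derivations $t^{j+1}d/dt$ in all degrees $j\ge0$. The lemma also fails for $p=3$: if $c_i$ is the integer nearest to $i/3$, then $e_i\mapsto c_ie_i$ is an outer derivation.

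**Remark 2.** The theorem says nothing about number fields, and a count in the spirit of [4] shows why. In sect. 4 we solved $g$ equations in $g+1$ unknowns. The group of the maximal unramified $p$-extension of a number field has at least as many relations as generators.

Choose $r\ge n$ relators at random, with respect to Haar measure, in a free pro-$p$-group of rank $n$. The probability that the quotient maps onto a given finite group $A$ is at most $|A|^{n-r}/|\operatorname{Aut}A|$. For $A=R/R_j$ this tends to zero as $j$ grows. So no nonempty open set of such presentations forces a quotient isomorphic to $R$.

**Problem.** *Is $R_k$ the Galois group of an unramified extension of a global function field when $p=2$ or $3$, or when the characteristic is congruent to $1$ modulo $p$? Do the groups $T$ of [12, sect. 6] occur in this way?*

## References

[1] Aitken, W., Hajir, F., Maire, C.: Finitely ramified iterated extensions. Int. Math. Res. Not. **2005**, no. 14, 855–880

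[2] Bogomolov, F., Tschinkel, Yu.: Unramified correspondences. Contemp. Math. **300**, 17–25 (2002); arXiv:math/0202223

[3] Boston, N.: Galois groups of tamely ramified $p$-extensions. J. Théor. Nombres Bordeaux **19**, 59–70 (2007)

[4] Boston, N., Ellenberg, J. S.: Random pro-$p$ groups, braid groups, and random tame Galois groups. Groups Geom. Dyn. **5**, 265–280 (2011)

[5] Camina, R.: Subgroups of the Nottingham group. J. Algebra **196**, 101–113 (1997)

[6] Culler, M., Vogtmann, K.: Moduli of graphs and automorphisms of free groups. Invent. Math. **84**, 91–119 (1986)

[7] de Jong, A. J.: A conjecture on arithmetic fundamental groups. Israel J. Math. **121**, 61–84 (2001)

[8] Deligne, P.: La conjecture de Weil. II. Publ. Math. IHÉS **52**, 137–252 (1980)

[9] Deligne, P., Mumford, D.: The irreducibility of the space of curves of given genus. Publ. Math. IHÉS **36**, 75–109 (1969)

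[10] du Sautoy, M., Fesenko, I.: Where the wild things are: ramification groups and the Nottingham group. In: New horizons in pro-$p$ groups, Progr. Math. **184**, 287–328, Birkhäuser, Boston 2000

[11] Ershov, M., Jaikin-Zapirain, A.: Groups of positive weighted deficiency and their applications. J. Reine Angew. Math. **677**, 71–134 (2013)

[12] Fesenko, I.: On just infinite pro-$p$-groups and arithmetically profinite extensions of local fields. J. Reine Angew. Math. **517**, 61–80 (1999); section numbers refer to arXiv:math/9802092

[13] Frey, G., Kani, E., Völklein, H.: Curves with infinite $K$-rational geometric fundamental group. In: Aspects of Galois theory, LMS Lect. Note Series **256**, 85–118, Cambridge Univ. Press, Cambridge 1999

[14] Gaitsgory, D.: On de Jong's conjecture. Israel J. Math. **157**, 155–191 (2007)

[15] Ihara, Y.: On unramified extensions of function fields over finite fields. Adv. Stud. Pure Math. **2**, 89–97 (1983)

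[16] Klopsch, B.: Automorphisms of the Nottingham group. J. Algebra **223**, 37–56 (2000)

[17] Knudsen, F. F.: The projectivity of the moduli space of stable curves. II. Math. Scand. **52**, 161–199 (1983)

[18] Liu, Y., Wood, M. M., Zureick-Brown, D.: A predicted distribution for Galois groups of maximal unramified extensions. Invent. Math. **237**, 49–116 (2024)
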